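# Sharp limits of prior-free inference for exchangeable sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

Can the conditional distribution $f(\theta|D)$ of an unknown probability be obtained without choosing a prior? For long exchangeable binary sequences, Lee, Kwon and Kim proposed a family of Green's functions that leaves a freedom of order $N^{-1/2}$, where $N$ is the sequence length. We determine the freedom exactly. For every $N$, the law of the data fixes $f(\theta|D)$ up to an average Fisher–Wasserstein distance $\pi/(N+1)$. This bound is attained, and an explicit prior-free rule has the optimal error $\pi/(2N+2)$. When the law is learned from $R\gg\sqrt N$ sequences, we find the optimal error with its sharp asymptotic constant. For an alphabet of any size $k$, we find it up to absolute constants, simultaneously for all $k$, $N$ and $R$.

## Introduction

Suppose that we observe the first $N$ letters $D$ of an infinite exchangeable sequence over an alphabet of size $k$. By de Finetti's theorem [1], the letters are independent given a probability vector $\theta$, which has some mixing law $\mu$. The vector $n$ of letter counts is sufficient. With $b_n(\theta)=\binom Nn\prod_i\theta_i^{n_i}$, the law of the counts and the posterior are

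$$P^\mu_n=\int b_n\,d\mu,\qquad \mu_n(d\theta)=\frac{b_n(\theta)\,\mu(d\theta)}{P^\mu_n}. \tag{1}$$

Thus $\mu_n$ is the distribution $f(\theta|D)$. Independent repetitions of the experiment reveal $P^\mu$, but $P^\mu$ carries only the moments of $\mu$ up to order $N$. We ask how much of $\mu_n$ such observations determine.

## Two approaches to the unknown mixing law

For $k=2$, Lee, Kwon and Kim [2] truncated an expansion in $1/N$ to obtain

$$\Big(1+\frac1{2N}\frac{d^2}{d\theta^2}\theta(1-\theta)\Big)f(\theta)=\sum_nP_n\,\delta(\theta-n/N) \tag{2}$$

for the density $f$ of $\mu$. They identified $f(\theta|D)$ with Green's functions of this equation, whose width they found numerically to be of order $N^{-1/2}$. Higher orders and larger alphabets were left open. Rigorous bounds on the distance between $\mu$ and the law of $n/N$ are given in [3,4].

The other approach is empirical Bayes [5], which uses $R$ independent sequences. For binary data, the posterior *mean* is known to be only partially identified by $P^\mu$, at an exponentially small cost [6–8]. The *mixing law* can be learned in Wasserstein distance at the optimal order $\max\{1/N,(N\log R)^{-1/2}\}$ when $N$ is at most a small power of $R$ [9–11]. Reference [9] also gives upper bounds for larger alphabets, and [12] gives optimal rates for smooth binary mixing densities. For Gaussian observations, posterior densities under smoothed priors and posterior quantiles are studied in [13,14]. These results do not give the optimal accuracy for the whole posterior in Eq. (1).

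## Goal of this work: measuring the objective part of $f(\theta|D)$

We use the Fisher distance $d(\theta,\theta')=2\arccos\sum_i\sqrt{\theta_i\theta_i'}$, which does not depend on a parametrization. Let $W$ be the corresponding Wasserstein distance of order one. For $k=2$, we write $n$ for the number of ones and $\theta=\sin^2(t/2)$, $0\le t\le\pi$, for their probability. Then $d=|t-t'|$.

An inference is a family $G=(G_n)$ of probability distributions, one for each count. It may depend on $R$ other independent sequences of length $N$ with the same law. The case $R=0$ allows no information beyond $D$, and $R=\infty$ means that $P^\mu$ is known. We define

$$L(G,\mu)=\sum_nP_n^\mu\,W(G_n,\mu_n),\qquad \mathcal E_k(N,R)=\inf_G\sup_\mu\mathbb E\,L(G,\mu). \tag{3}$$

The supremum is over all mixing laws, so no belief or smoothness assumption enters. Our goal is to evaluate $\mathcal E_k(N,R)$.

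## Results

### Exact freedom at every length

Let $k=2$ and $N\ge1$. We prove in Methods I–II that

$$\max_{\mu,\nu:\;P^\mu=P^\nu}\ \sum_nP^\mu_n\,W(\mu_n,\nu_n)=\frac{\pi}{N+1}, \tag{4}$$

$$\mathcal E_2(N,\infty)=\frac{\pi}{2(N+1)}. \tag{5}$$

The optimal inference comes from a linear response to the sources $P_n$ of Eq. (2). We construct a kernel $\mathcal G_{nn'}(t)$, independent of $\mu$, such that the posterior distribution functions $F_n(t)=\mu_n([0,t])$ satisfy

$$\sum_n\int_0^\pi\Big|P^\mu_nF_n(t)-\sum_{n'}\mathcal G_{nn'}(t)P^\mu_{n'}\Big|\,dt\le\frac{\pi}{2(N+1)} \tag{6}$$

for every $\mu$. No expansion in $1/N$ is involved.

### Sharp constant when the law is learned

Let $m_*$ be the largest integer $m\le N$ for which

$$\frac{N!^2}{(N-m)!\,(N+m)!}\ge\frac{\sqrt N}{R}.$$

Whenever $N\to\infty$ and $R/\sqrt N\to\infty$, at any relative speed, we have (Methods III–V)

$$\mathcal E_2(N,R)=(1+o(1))\,\frac{\pi}{2m_*}. \tag{7}$$

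If also $\log R=o(N)$, this reads

$$\mathcal E_2(N,R)=(1+o(1))\,\frac{\pi}{2\sqrt{N\log(R/\sqrt N)}}. \tag{8}$$

If $(\log R)/N\to\alpha>0$, Stirling's formula gives $m_*/N\to x$, where

$$(1+x)\log(1+x)+(1-x)\log(1-x)=\min\{\alpha,\log4\}.$$

Hence $4^{N+o(N)}$ sequences are necessary and sufficient to reach Eq. (5) asymptotically.

### Inference beyond the binary case

Put $V=(N/k)^{(k-1)/2}$ and $\ell=\log\max\{1,R/V\}$. For all $k\ge2$, $N\ge1$ and $0\le R\le\infty$, we have (Methods III, VI and VII)

$$\mathcal E_k(N,R)\asymp\min\Big\{1,\ \frac kN+\frac{k}{\sqrt{N(k+\ell)}}\Big\}. \tag{9}$$

The ratio of the two sides lies between two positive absolute constants, independent even of $k$.

## Discussion

### Status of the Green's function rule

The identification in [2] can hold only as an approximation. If $\mu$ is a point mass, so is its posterior. Moreover, no probability distribution $G$ solves Eq. (2) in the distributional sense with the single source $\delta(\theta-\sigma)$, $0<\sigma<1$. Testing against $(\theta-\sigma)^2$ would give

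$$\int\big[(\theta-\sigma)^2+\theta(1-\theta)/N\big]\,dG=0,$$

although the integrand is positive. The piecewise solutions in [2] have jumps, which contribute derivatives of delta functions.

Equation (9) with $R=0$ shows that every binary rule depending on $D$ alone has worst-case error of order at least $N^{-1/2}$. Equation (6) reaches order $1/N$ by letting all the sources $P_{n'}$ contribute to each posterior.

### Statistical width and freedom of inference

For $N\ge k$, one sequence locates $\theta$ within a distance of order $\sqrt{k/N}$. The law of the sequences determines the posterior within the square of that distance, $k/N$. For fixed $k$, improvement by an unbounded factor begins exactly when $R/N^{(k-1)/2}\to\infty$.

The left side of Eq. (4) dominates $W(\mu,\nu)$. The bound $W(\mu,\nu)\le\pi/(N+1)$ is the classical Favard inequality in dual form [15]. Equation (4) shows that conditioning on the data does not enlarge this worst-case ambiguity at all, even though the likelihood has the same degree $N$ as the available moments.

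### Predictive probabilities

For an event concerning $N'$ future binary trials, the probability given $\theta$ is $\sqrt{N'}/2$-Lipschitz in $t$, by Eq. (12) below. The rule attaining Eq. (5) therefore predicts it with average error at most $\pi\sqrt{N'}/(4N+4)$, even if the event is chosen after seeing $D$. We do not claim that this consequence is sharp.

### Remaining questions

Our errors are averaged over $D$, so the posterior after a very improbable observation may be less well determined. For $k\ge3$, the sharp constant in Eq. (9) and the computational cost of attaining its order remain open.

## Methods

Throughout, $c$ and $C$ are positive absolute constants, $\Pi_m$ denotes the polynomials in $\theta$ of degree at most $m$, and $\|\sigma\|$ is the total mass of $|\sigma|$. We put $d_n(\theta)=d(\theta,n/N)$. As in [9–11], we combine polynomial approximation with the dual description of $W$ by 1-Lipschitz functions. The lower bounds use the methods of Assouad and Fano [16].

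### I. Favard's kernel

Let $k=2$. Functions of $t$ are extended evenly and $2\pi$-periodically, so $\Pi_m$ consists of cosine polynomials. The distance $W$ is the $L^1$ distance between distribution functions.

To *round* a function on an interval, clip it to $[0,1]$ and rearrange it increasingly. This gives a distribution function on that interval, with atoms allowed at its ends. Both steps are $L^1$ contractions that fix every nondecreasing $[0,1]$-valued function. Rounding therefore never increases the distance to such a function.

Let $\rho(x)=\frac{\pi x}2\cot\frac{\pi x}2$ for $|x|\le1$, and $\rho(x)=0$ otherwise. Let $S_M$ multiply $\cos jt$ by $\rho(j/M)$. For Lipschitz $\Phi$, we have $S_M\Phi\in\Pi_{M-1}$ and $\Phi-S_M\Phi=e_M*\Phi'$, where

$$e_M(u)=\frac1\pi\sum_{j\ge1}\big(1-\rho(j/M)\big)\frac{\sin ju}{j}.$$

We use the classical facts of Favard, Akhiezer and Krein [15]:

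$$e_M(u)\sin Mu>0\ \text{ if }\sin Mu\ne0,\qquad\int_{-\pi}^{\pi}|e_M|=\frac{\pi}{2M}. \tag{10}$$

If $\Phi'=\Phi_1+\Phi_2$ with $\Phi_2$ periodic and Lipschitz, then

$$\|\Phi-S_M\Phi\|_\infty\le\frac{\pi}{2M}\|\Phi_1\|_\infty+\frac{C}{M^2}\|\Phi_2'\|_\infty. \tag{11}$$

To see this, write $e_M=\Psi'$, where

$$\Psi(u)=-\frac1{2\pi M^2}\sum_{j\in\mathbb Z}h(j/M)e^{iju},\qquad h(x)=\frac{1-\rho(x)}{x^2}.$$

The function $h$ is Lipschitz and equals $x^{-2}$ for $|x|\ge1$. Parseval's identity gives $\|\Psi\|_2\le CM^{-3/2}$ and $\|(1-e^{iu})\Psi\|_2\le CM^{-5/2}$. Cauchy–Schwarz on $|u|\le1/M$ and on its complement gives $\|\Psi\|_1\le CM^{-2}$. Since $e_M*\Phi_2=\Psi*\Phi_2'$, Eq. (11) follows.

Finally, $b_n=\psi_n^2$ for $\psi_n=\binom Nn^{1/2}\sin^n(t/2)\cos^{N-n}(t/2)$. Differentiating $\sum_n\psi_n(s)\psi_n(t)=\cos^N((s-t)/2)$ gives $\sum(\psi_n')^2=N/4$ and $\sum(\psi_n'')^2\le N^2/4$. Hence

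$$\sum_n|b_n'|\le\sqrt N,\qquad\sum_n|b_n''|\le2N. \tag{12}$$

### II. Construction of the kernel and proof of Eqs. (4)–(6)

Set $M=N+1$ and $s_j=j\pi/M$. Fix $t\in(s_i,s_{i+1})$, and let $\chi$ be the indicator of $[0,t]$. We will split Favard's approximation of $\chi$ among the counts without increasing its error.

**A common sign.** Take distinct points $\theta_0,\dots,\theta_{N+1}\in[0,1]$ away from the jump of $\chi$, with $r$ of them to its right. We claim that the divided differences satisfy

$$(-1)^r\,[\theta_0,\dots,\theta_{N+1}](b_n\chi)\ge0\quad\text{for every }n. \tag{13}$$

This is a relative of the Posse–Markov–Stieltjes inequalities [17]. By continuity, we may take the points in $(0,1)$. Put $y_j=\theta_j/(1-\theta_j)$. Substitution in the formula for a divided difference shows that it equals

$$\binom Nn\prod_j(1+y_j)\cdot\frac1{2\pi\mathrm i}\oint_{|y|=\tan^2(t/2)}\frac{y^n\,dy}{\prod_j(y-y_j)}.$$

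On this circle, $(y-y_j)^{-1}$ has nonnegative Laurent coefficients if $y_j$ is inside, and nonpositive ones if it is outside. This proves Eq. (13).

**The nodes.** Let $p_t=S_M\chi\in\Pi_N$. Comparing Fourier series gives

$$r_t(s):=\chi(s)-p_t(s)=e_M(t-s)+e_M(t+s),\qquad s\ne t. \tag{14}$$

By Eq. (10), $r_t(s_j)$ has the strict sign $(-1)^{i+j}$. Thus $r_t$ has a zero in each of the $N$ grid cells not containing $t$. Take the smallest zero in each cell. Let $\omega\in\Pi_N$ vanish at these $N$ nodes and be positive at $t$. Counting sign changes gives

$$A:=r_t(0)/\omega(0)>0,\qquad B:=-r_t(\pi)/\omega(\pi)>0.$$

Let $I_0$ and $I_\pi$ be Lagrange interpolation in $\Pi_N$ at these nodes together with $s=0$ and $s=\pi$, respectively. Then $I_0\chi=p_t+A\omega$ and $I_\pi\chi=p_t-B\omega$. Consequently, $\mathcal I_t=(BI_0+AI_\pi)/(A+B)$ satisfies $\mathcal I_t\chi=p_t$. Define the kernel by expansion in the basis $(b_{n'})$:

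$$\mathcal I_t(b_n\chi)=\sum_{n'}\mathcal G_{nn'}(t)\,b_{n'}.$$

**The error.** At a given point, the error of either interpolation is a divided difference as in Eq. (13), times the monic polynomial vanishing at the nodes. Its sign does not depend on $n$. Moving the extra node from $0$ to $\pi$ reverses the signs of both factors, so the sign is also the same for $I_0$ and $I_\pi$. Since $\sum_nb_n=1$, we obtain

$$\sum_n\big|b_n\chi-\mathcal I_t(b_n\chi)\big|=|\chi-p_t|=|r_t|$$

away from $s=t$. By Eqs. (10) and (14) and the oddness of $e_M$, we have $\int_0^\pi|r_t(s)|\,dt\le\pi/(2M)$ for every $s$. Integration against $dt\,\mu(ds)$ proves Eq. (6).

For $P_n>0$, obtain $G_n$ by rounding $P_n^{-1}\sum_{n'}\mathcal G_{nn'}(t)P_{n'}$. Then $L(G,\mu)\le\pi/(2M)$. This is the upper bound in Eq. (5), and the triangle inequality gives the upper bound in Eq. (4).

**Equality.** Take the uniform laws on the even and on the odd multiples of $\pi/M$ on the circle, and fold them onto $[0,\pi]$. Call the results $\mu^+_M$ and $\mu^-_M$. Both annihilate $\cos jt$ for $1\le j<M$, so they give the same $P$. Their supports are $\pi/M$ apart, and hence their posteriors are at least $\pi/M$ apart for every $n$. This proves Eq. (4). Any inference has loss at least $\pi/(2M)$ for one of the two, which proves Eq. (5).

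### III. Spectrum of the sampling operator

Now let $k$ be arbitrary. Let $J$ be the Dirichlet$(\frac12,\dots,\frac12)$ law, which is the law of $(x_1^2,\dots,x_k^2)$ for uniform $x\in S^{k-1}$. Put

$$q_n=P_n^J,\qquad u_\phi(n)=q_n^{-1}\int b_n\phi\,dJ,\qquad T\phi=\sum_nu_\phi(n)\,b_n.$$

This is the Bernstein–Durrmeyer operator, whose spectrum is known [18]. It is self-adjoint in $L^2(J)$. Dirichlet and multinomial moments show that, up to terms of lower degree, it multiplies a monomial of degree $j$ by

$$\lambda_j=\prod_{i=0}^{j-1}\frac{N-i}{N+k/2+i}.$$

Hence $T=\lambda_j$ on $\Pi_j\ominus\Pi_{j-1}$, with $\lambda_j=0$ for $j>N$. For an orthonormal basis $\{\phi\}$ adapted to these spaces and any finite signed measure $\sigma$,

$$\sum_n\frac1{q_n}\Big(\int b_n\,d\sigma\Big)^2=\sum_\phi\lambda_{\deg\phi}\Big(\int\phi\,d\sigma\Big)^2. \tag{15}$$

For $\deg\phi\le N$, let $\hat\beta_\phi$ be the average of $u_\phi(n)/\lambda_{\deg\phi}$ over the $R$ sequences. It is unbiased for $\beta_\phi=\int\phi\,d\mu$. A similar series estimator is used in [12]. For $1\le m\le N$, we claim

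$$\mathbb E\sum_{\deg\phi\le m}(\hat\beta_\phi-\beta_\phi)^2\le
\begin{cases}C^kV/(R\lambda_m^2),&N\ge k,\\ Cm/(R\lambda_m),&k=2.\end{cases} \tag{16}$$

For the first bound, Bessel's inequality gives $\sum_\phi u_\phi(n)^2\le\|b_n\|_\infty/q_n$. The inequality $\Gamma(j+\frac12)/\Gamma(\frac12)\ge(j/e)^j$ and Stirling's formula give

$$\frac{\|b_n\|_\infty}{q_n}\le\frac{\Gamma(N+k/2)}{\Gamma(k/2)}\Big(\frac eN\Big)^N\le C^kV.$$

For the second, the basis is $\phi_0=1$ and $\phi_j=\sqrt2\cos jt$. The functions $Q_j=u_{\phi_j}/\sqrt{\lambda_j}$ are the orthonormal polynomials for $q_n\asymp((n+1)(N-n+1))^{-1/2}$. They are Hahn polynomials with both parameters $-\frac12$, and satisfy [19]

$$j^2Q_j(n)=(n+\tfrac12)(N-n)\,[Q_j(n)-Q_j(n+1)]+n(N-n+\tfrac12)\,[Q_j(n)-Q_j(n-1)].$$

Let $Q$ have degree at most $m$ and $\sum q_nQ(n)^2=1$. Summation by parts gives

$$\sum_{n<N}c_n\,[Q(n+1)-Q(n)]^2\le m^2,\qquad c_n=q_n(n+\tfrac12)(N-n).$$

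Since $1/c_n\le C\min\{q_n,q_{n+1}\}$, Cauchy–Schwarz yields

$$\max_nQ(n)^2\le1+\sum_{n<N}|Q(n+1)^2-Q(n)^2|\le Cm.$$

Maximizing over $Q$ gives $\sum_{j\le m}Q_j(n)^2\le Cm$, which proves the second bound.

### IV. Upper bound in Eq. (7)

Let $k=2$ and $\Omega=R/\sqrt N$. Then $m_*$ is the largest $m$ with $\lambda_m\ge1/\Omega$. The sequence $-\log\lambda_m$ is convex, vanishes at $0$, and satisfies

$$\frac{m^2}{N+1/2}\le-\log\lambda_m\le\frac{m^2}{N-m+1},\qquad m\le N. \tag{17}$$

Thus $m_*/\sqrt N\to\infty$ and $m_*^2\le2N\log\Omega$. These inequalities also derive Eq. (8) from Eq. (7).

Fix $0<\delta<1$, and put $m=\lfloor(1-\delta)m_*\rfloor$, $z=m/\sqrt N$ and $a=\sqrt{z/N}$. Then $z\to\infty$, and convexity gives $\lambda_m\ge\Omega^{\delta-1}$. Define the signed measure

$$\nu=\sum_{j<m}\rho(j/m)\,\hat\beta_{\phi_j}\phi_j\,J,$$

and let $\bar\nu=\mathbb E\nu$. By Eq. (16),

$$\mathbb E\|\nu-\bar\nu\|\le C(z\Omega^{-\delta})^{1/2}\le Cz^{1/2}e^{-\delta z^2/4}. \tag{18}$$

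Let $U_n$ be the interval $\{d_n\le a\}$, and let $H_n(t)=\int_{[0,t]}b_n\,d\nu$. If $P_n^\nu>0$, obtain $G_n$ by rounding $H_n/P_n^\nu$ on $U_n$. Otherwise take the point mass at $n/N$. In both cases its distribution function $\hat F_n$ satisfies

$$P_n^\mu\int_{U_n}|\hat F_n-F_n|\le\int_{U_n}|H_n-P_n^\mu F_n|+4a\,|P_n^\nu-P_n^\mu|.$$

Choosing signs writes the right side as $\int b_ng_n\,d(\nu-\mu)$, where $g_n$ is 1-Lipschitz and $|g_n|\le6a$. With $\Phi=\sum_nb_ng_n$, it follows that

$$L(G,\mu)\le\|\Phi-S_m\Phi\|_\infty+6a\|\nu-\bar\nu\|+\sup_\theta\sum_nb_n\,(d_n-a)_+.$$

Apply Eq. (11) with $\Phi_1=\sum b_ng_n'$ and $\Phi_2=\sum b_n'g_n$. By Eq. (12), the first term is at most

$$\frac\pi{2m}+\frac{C(aN+\sqrt N)}{m^2}\le\frac{\pi}{2m}+\frac{C}{m\sqrt z}.$$

The second has expectation $o(1/m)$ by Eq. (18), since $a=z^{3/2}/m$.

For the third, the relative entropy between two Bernoulli laws at distance $d$ is at least $-2\log\cos(d/2)\ge d^2/4$. Chernoff's bound gives $\Pr_\theta(d_n\ge x)\le2e^{-Nx^2/4}$. The third term is therefore at most $Ce^{-z/4}/\sqrt N=o(1/m)$.

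All bounds are uniform in $\mu$. Letting $\delta\to0$ proves the upper bound.

### V. Lower bound in Eq. (7)

Fix a small $\delta>0$. Put $l=\lfloor\delta m_*\rfloor$, $K=\lfloor\delta^2m_*\rfloor$ and $M=m_*+l+1$. With the grid laws of Methods II, let $\gamma=(\mu_M^++\mu_M^-)/2$ and $\zeta=(\mu_M^+-\mu_M^-)/2$. Then $|\zeta|=\gamma$. On $\Pi_{M-1}$, the measure $\gamma$ agrees with $J$ and $\zeta$ vanishes.

Divide $[0,\pi]$ into equal intervals $A_1,\dots,A_K$. Convolve their indicators with a Jackson kernel of degree at most $l$, an even probability kernel with first absolute moment at most $C/l$ [15]. This gives nonnegative $w_i\in\Pi_l$ with

$$\sum_iw_i=1,\qquad\int w_i\,d\gamma=\frac1K,\qquad\int_{A_i}w_i\,dt\ge(1-C\delta)\frac\pi K.$$

Bernstein's inequality gives $\|w_i'\|_\infty\le l$ and $\|w_i''\|_1\le l\|w_i'\|_1\le4l$. For $\xi\in\{\pm1\}^K$, define the mixing law

$$\mu^\xi=\delta J+(1-\delta)\Big(\gamma+\sum_i\xi_iw_i\zeta\Big),$$

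with count law $P^\xi$ and distribution function $F^\xi$. Let $\xi$ and $\xi'$ differ only at $i$.

**The data laws are close.** The difference $\mu^\xi-\mu^{\xi'}$ has norm at most $2/K$ and annihilates $\Pi_{m_*}$. Convexity and Eq. (17) give

$$\sum_{j>m_*}\lambda_j\le\lambda_{m_*+1}\sum_{j\ge0}\lambda_j\le CN/R.$$

Since $P_n^{\xi'}\ge\delta q_n$, Eq. (15) gives $R\,\chi^2(P^\xi,P^{\xi'})\le CN/(\delta K^2)\to0$. The total variation distance between the two $R$-sample laws thus tends to zero. Applying Eqs. (11) and (12) to $\sum_n\pm b_n$ also gives

$$\|P^\xi-P^{\xi'}\|_1\le\frac{\pi\sqrt N}{Km_*}=o(1/M). \tag{19}$$

**The mixing laws are far apart.** Almost everywhere, $\zeta([0,t])=\operatorname{sgn}(\sin Mt)/(2M)$. Its integral from $0$ lies in $[0,\pi/(2M^2)]$. Two integrations by parts give

$$\Big|\int_{[0,t]}w_i\,d\zeta\Big|\ge\frac{w_i(t)}{2M}-\frac{Cl}{M^2}.$$

Therefore $\int_{A_i}|F^\xi-F^{\xi'}|\ge(1-C\delta)\pi/(KM)$.

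For any inference with distribution functions $\hat F_n$, put $L_i(\xi)=\int_{A_i}|\sum_nP_n^\xi\hat F_n-F^\xi|$. Then $L(G,\mu^\xi)\ge\sum_iL_i(\xi)$. The triangle inequality and Eq. (19) give

$$L_i(\xi)+L_i(\xi')\ge(1-C\delta-o(1))\frac{\pi}{KM}.$$

Integrate against the minimum of the two sample laws, average over $\xi$, and sum over $i$. The result is $\mathcal E_2(N,R)\ge(1-C\delta-o(1))\pi/(2M)$. Letting $\delta\to0$ completes the proof of Eq. (7).

### VI. Upper bound in Eq. (9)

Since $d_n^2\le\pi^2\sum_i(\sqrt{n_i/N}-\sqrt{\theta_i})^2$, the binomial variances give

$$\sum_nb_n\,d_n^2\le\pi^2k/N. \tag{20}$$

Point masses at $n/N$ thus have loss at most $\pi\min\{1,\sqrt{k/N}\}$. This suffices unless both $N$ and $\ell$ exceed $C_1k$, for a large absolute constant $C_1$. In that case put

$$m=\big\lfloor\min\{N/4,\sqrt{N\ell}/10\}\big\rfloor\ge\sqrt{kN},\qquad a=m/N.$$

**The rule.** Choose a mixing law $\nu$ whose coefficients of degree at most $2m$ are closest to $(\hat\beta_\phi)$ in Euclidean norm. For $R=\infty$, use $\hat\beta=\beta$. Obtain $G_n$ from $\nu_n$ by moving all mass with $d_n>a$ to $n/N$. If $P_n^\nu=0$, use the point mass there.

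Let $f_n$ be an optimal 1-Lipschitz test function for $W(G_n,\mu_n)$, with $f_n(n/N)=0$. Let $\bar f_n$ be its clipping to $[-a,a]$. Then

$$|f_n-\bar f_n|\le\frac{d_n^2}a,\qquad\Big|\int f_n\,dG_n\Big|\le a,\qquad\Big|\int f_n\,dG_n-\int\bar f_n\,d\nu_n\Big|\le\int\frac{d_n^2}a\,d\nu_n.$$

Replacing the weight $P_n^\mu$ of $\int f_n\,dG_n$ by $P_n^\nu$ costs at most $a|P_n^\nu-P_n^\mu|$. With suitable signs in $g_n=\bar f_n\pm a$, Eq. (20) gives

$$L(G,\mu)\le\int\sum_nb_ng_n\,d(\nu-\mu)+\frac{2\pi^2k}{m}. \tag{21}$$

**Approximating the test functions.** The Newman–Shapiro theorem [20] states that a 1-Lipschitz function on $S^{k-1}$ is uniformly within $Ck/m$ of a polynomial of degree $m$, with $C$ absolute. Apply it with $\theta_i=x_i^2$ and average over sign changes of the coordinates. This gives $\tilde g_n\in\Pi_m$ with $|g_n-\tilde g_n|\le Ck/m$. In particular, $|\tilde g_n|\le Ca$.

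**Approximating the likelihoods.** On the sphere, $b_n=\psi_n^2$ with $\psi_n(x)=\binom Nn^{1/2}\prod_ix_i^{n_i}$. Let $\tilde\psi_n$ be the projection of $\psi_n$ onto spherical harmonics of degree at most $m$. Projection preserves the parity in each coordinate, so $\tilde b_n=\tilde\psi_n^2\in\Pi_m$.

The kernel $\sum_n\psi_n(x)\psi_n(y)=(x\cdot y)^N$ is rotation invariant. Hence $\sum\tilde\psi_n^2$ and $\sum(\psi_n-\tilde\psi_n)^2$ are constant on the sphere, and the first is at most $1$. Applying the spherical Laplacian in both variables gives

$$\sum_n(\Delta\psi_n)^2=N(k-1)\big(N(k+1)-2\big)\le k^2N^2.$$

The eigenvalues of $-\Delta$ above degree $m$ exceed $m^2$. Thus $\sum(\psi_n-\tilde\psi_n)^2\le(kN/m^2)^2$, and Cauchy–Schwarz gives $\sum|b_n-\tilde b_n|\le2kN/m^2$.

**Conclusion.** The polynomial $p=\sum_n\tilde b_n\tilde g_n\in\Pi_{2m}$ satisfies $|p|\le Ca$ and $|p-\sum_nb_ng_n|\le Ck/m$. By the choice of $\nu$,

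$$\Big|\int p\,d(\nu-\mu)\Big|\le Ca\Big(\sum_{\deg\phi\le2m}(\hat\beta_\phi-\beta_\phi)^2\Big)^{1/2}.$$

As $k\le m\le N/4$, we have $\lambda_{2m}\ge e^{-20m^2/N}$. Also $a\le(k/m)e^{m^2/N}$. Equations (16) and (21) now give

$$\mathbb E\,L(G,\mu)\le\frac{Ck}m\Big(1+C^ke^{21m^2/N-\ell/2}\Big).$$

The bracket is bounded because $m^2/N\le\ell/100$ and $\ell\ge C_1k$. This proves the upper bound.

### VII. Lower bound in Eq. (9)

For a large absolute constant $C_2$ and a small one $c_0$, put

$$m=\max\Big\{k,\ \min\big\{N,\lceil C_2\sqrt{N(k+\ell)}\,\rceil\big\}\Big\},\qquad\tau=c_0k/m.$$

It suffices to show $\mathcal E_k(N,R)\ge c\tau$.

**The hypotheses.** A ball of radius $r\le1$ lifts to a union of at most $2^k$ spherical caps of radius $r/2$. Its $J$-measure therefore lies between $(cr)^{k-1}$ and $(Cr)^{k-1}$. Take a maximal $3\tau$-separated set, of size $K$, and let $B_1,\dots,B_K$ be the balls of radius $\tau$ around its points. Then $K\ge(3C\tau)^{-(k-1)}$. For small $c_0$,

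$$K\ge(100m/k)^{k-1}\ge2\binom{m+k-1}{k-1}=2\dim\Pi_m.$$

The densities $h_i=1_{B_i}/J(B_i)$ satisfy $h_i/K\le C^k$.

The space $Y=\{v\in\mathbb R^K:\sum_iv_ih_i\perp\Pi_m\}$ has dimension $\kappa\ge K/2\ge50$. Vaaler's theorem [21] states that $Y\cap[-1,1]^K$ has $\kappa$-dimensional volume at least $2^\kappa$. A Euclidean ball of radius $\sqrt\kappa/6$ in $Y$ has volume at most $(2\pi e/36)^{\kappa/2}<(2/e)^\kappa$. The section therefore contains at least $e^\kappa$ points with pairwise distances

$$\|v-w\|_1\ge\tfrac12\|v-w\|_2^2\ge K/144.$$

Every $v\in Y$ has $\sum_iv_i=0$, so each of these points defines a mixing law

$$\mu^v=\Big(\frac12+\frac1{2K}\sum_i(1+v_i)h_i\Big)J.$$

**The data laws are close.** By Eq. (15), their count laws satisfy $\chi^2(P^v,P^w)\le\eta:=C^k\lambda_{m+1}$. If $m\ge N$, which includes the case $R=\infty$, the count laws coincide.

Otherwise $m\ge C_2\sqrt{N(k+\ell)}$ and $\lambda_{m+1}\le e^{-m^2/(2N)}$. For large $C_2$, this gives $\eta\le10^{-8}e^{-\ell}$. Moreover, $R\le Ve^\ell$ and $V\le(m/k)^{k-1}\le K$, so $R\eta\le10^{-8}K$. In either case, Fano's inequality shows that every procedure for identifying $v$ fails with average probability at least $1/2$.

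**No inference fits two hypotheses.** For $v\ne w$, let

$$g=\Big(\tau-\operatorname{dist}\big(\cdot\,,\textstyle\bigcup_{i:\,v_i>w_i}B_i\big)\Big)_+.$$

This function is 1-Lipschitz, equals $\tau$ on the indicated balls, and vanishes on the others. Hence, for every $G$,

$$\frac{\tau}{576}\le\frac{\tau\|v-w\|_1}{4K}=\int g\,d(\mu^v-\mu^w)\le L(G,\mu^v)+L(G,\mu^w)+\tau\|P^v-P^w\|_1.$$

The last term is at most $\tau\sqrt\eta\le10^{-4}\tau$. At most one hypothesis can therefore have loss below $\tau/2000$. Selecting the hypothesis of smallest loss turns any inference into a procedure for identifying $v$. It follows that $\mathcal E_k(N,R)\ge\tau/4000$, which completes the proof of Eq. (9).

## References

1. B. de Finetti, La prévision: ses lois logiques, ses sources subjectives, *Ann. Inst. H. Poincaré* **7**, 1–68 (1937).
2. H. K. Lee, C. Kwon, Y. W. Kim, Statistical inference as Green's functions, arXiv preprint (2022).
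3. G. Mijoule, G. Peccati, Y. Swan, On the rate of convergence in de Finetti's representation theorem, *ALEA* **13** (2016).
4. E. Dolera, S. Favaro, Rates of convergence in de Finetti's representation theorem, and Hausdorff moment problem, arXiv:1802.02244.
5. H. Robbins, An empirical Bayes approach to statistics, *Proc. Third Berkeley Symp.* **1**, 157–163 (1956).
6. M. Skibinsky, Minimax estimation of a random probability whose first N moments are known, *Ann. Math. Statist.* **39** (1968).
7. S. Sivaganesan, J. Berger, Robust Bayesian analysis of the binomial empirical Bayes problem, *Canad. J. Statist.* **21** (1993).
8. X. Li, C. Yang, Recalibrating many questions with few labels: minimax rates and identification limits, arXiv:2610.18488.
9. J. Li, Y. Rabani, L. J. Schulman, C. Swamy, Learning arbitrary statistical mixtures of discrete distributions, arXiv:1504.02526.
10. K. Tian, W. Kong, G. Valiant, Learning populations of parameters, *NeurIPS* (2017).
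11. R. K. Vinayak, W. Kong, G. Valiant, S. Kakade, Maximum likelihood estimation for learning populations of parameters, *ICML* (2019).
12. J. Lee, E. H. Kennedy, Minimax rates for learning smooth populations of parameters, arXiv:2610.04135.
13. T. Kim, B. Sen, Empirical Bayes estimation and inference via smooth nonparametric maximum likelihood, arXiv:2603.27843.
14. Z. Xie, Nonparametric empirical Bayes confidence intervals, arXiv:2605.08551.
15. R. A. DeVore, G. G. Lorentz, *Constructive Approximation* (Springer, 1993), Ch. 7.
16. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.
17. G. Freud, *Orthogonal Polynomials* (Pergamon, 1971), Ch. I.
18. Z. Ditzian, Multidimensional Jacobi-type Bernstein–Durrmeyer operators, *Acta Sci. Math. (Szeged)* **60** (1995).
19. R. Koekoek, P. A. Lesky, R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), §9.5.
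20. D. J. Newman, H. S. Shapiro, Jackson's theorem in higher dimensions, in *On Approximation Theory* (Birkhäuser, 1964), 208–219.
21. J. D. Vaaler, A geometric inequality with applications to linear forms, *Pacific J. Math.* **83**, 543–553 (1979).
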